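# A Short Proof for Dynamic Greedy Set Cover with Worst-Case Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon, Uzrad and Zhang (FOCS 2024) proved that a $((1+\varepsilon)\ln n)$-approximate weighted set cover can be maintained deterministically in $O(f\log n/\varepsilon^2)$ worst-case update time. We give a short, self-contained proof, which also improves the update time to $O(f\log n/\varepsilon)$. We cut the greedy algorithm into stages according to the number of uncovered elements, and rerun each stage on a fixed timetable. The analysis is the textbook analysis of greedy, applied to a slightly different counter.

## 1. Introduction

A family of sets with positive costs $c(s)$ is fixed. The universe starts as $U_0=\emptyset$. At each step $t=1,2,\dots$ one element is inserted or deleted, giving a universe $U_t$ with $|U_t|\le n$. An inserted element comes with the nonempty list of at most $f$ sets that contain it. A reinserted element counts as new. Write $\mathrm{OPT}(V)$ for the minimum cost of covering a set $V$ of elements. The task is to maintain a cover of $U_t$ whose cost is close to $\mathrm{OPT}(U_t)$.

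### Previous results

The static greedy algorithm has ratio $H_n=1+\frac12+\dots+\frac1n$ [7]. Ratio $(1-\varepsilon)\ln n$ is NP-hard to achieve [10].

Gupta, Krishnaswamy, Kumar and Panigrahi [11] maintain an $O(\log n)$-approximation in $O(f\log n)$ amortized time. Solomon and Uzrad [14] maintain a $((1+\varepsilon)\ln n)$-approximation in $O(f\log n/\varepsilon^5)$ amortized time. The main theorem of Solomon, Uzrad and Zhang [16, Theorem 1.1] achieves this ratio in $O(f\log n/\varepsilon^2)$ deterministic worst-case time, independently of the costs. To our knowledge, this is the best previous bound for this ratio, even with amortization, and theirs is its only proof.

Later work also bounds the worst-case recourse, meaning the number of changes to the cover per update, at the price of a larger ratio [2, 3, 13, 15]. In particular, Paul and Solomon [13] obtain ratio $O(\log n)$ with constant recourse and $O(f\log n)$ worst-case time, through a long potential analysis. Bhattacharya, Cen and Panigrahi [3] give an overview of the algorithm of [16] for unit costs, which retains its invariants and quotes its approximation lemma.

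### What is new

**Theorem 1.** *Let $n\ge3$ and $0<\varepsilon\le1$. For arbitrary positive costs, a deterministic algorithm maintains a cover of $U_t$ of cost at most $(1+\varepsilon)\ln n\cdot\mathrm{OPT}(U_t)$ in $O(f\log n/\varepsilon)$ worst-case time per update.*

This implies the theorem of [16] and saves a factor $1/\varepsilon$. It also avoids the assumption $\varepsilon=\Omega(1/\log n)$ made in the proof of [16, Lemma 3.1]. The condition $n\ge3$ only ensures that $\ln n\ge1$. For $n\le7$ our cover is optimal.

The main contribution is the proof, which is complete in Sections 2–4. The proof in [16] has three main components, and we need none of them.

| In [16] | Here |
|---|---|
| Each element has a level and a passive level, governed by a three-part invariant. | Elements have no levels. The ratio follows from one telescoping sum. |
| Background runs absorb updates, abort one another, and are spliced into a shared solution. | Each run is a static computation with a fixed deadline. Its result is never modified. |
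| A separate reduction with overlapping windows removes the dependence on the range of costs. | The stages do not depend on costs. One selection call in the static routine handles their range. |

**The idea.** When $u$ elements are uncovered, greedy pays at most $\mathrm{OPT}/u$ per newly covered element. After $d$ more updates, the price it paid is still at most $\mathrm{OPT}'/(u-d)$, where $\mathrm{OPT}'$ is the *new* optimum. This holds however far the optimum has dropped. So the choices made with about $2^j/\varepsilon$ elements left stay good for about $2^j$ updates. Recomputing them that often costs about $f/\varepsilon$ per update, and there are $O(\log n)$ values of $j$.

**Borrowed ideas.** The timetable adapts the logarithmic method [1] and its worst-case version [12]. Periodically rebuilt layers of geometrically decreasing size also appear in dynamic clustering [4]. Running one background computation per level was used for set cover in [5, 16]. Bucketing greedy by rounded prices is standard [8, 16]. Finishing greedy exactly, to save an additive constant, is in the spirit of [9]. The only outside result our proof uses is that the $k$-th largest of $N$ numbers can be found deterministically in $O(N)$ time [6].

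**Model.** As in [16], we use a RAM with constant-time arithmetic, including rounded logarithms. We take logarithms only of set costs and of $1,\dots,n$, so they could also be tabulated. Arrays indexed by the sets are initialized before the first update. Also as in [16], the cover is stored in linked form, and one pointer change may replace much of it. We make no claim about recourse, or about the $(1+\varepsilon)f$-approximation that is also given in [16].

Throughout, let
$$\delta=\frac{\varepsilon}{16},\qquad \beta=1+\delta,\qquad \rho=\frac{1+\delta}{1-\delta}.$$
Then $\beta^2\rho\le(1-\delta)^{-4}\le(1-\varepsilon/4)^{-1}\le1+\varepsilon$.

## 2. Greedy, stopped early

**Lemma 2.** *There is a deterministic procedure $\mathrm{Greedy}(R,r)$ that takes a set $R$ of at most $n$ elements and an integer $r\ge0$. While $|R|>r$, it picks a set meeting $R$ and removes that set's elements from $R$. It has two properties.*

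*(a) Let $d\le r$, and let $V$ be any set of elements containing all but at most $d$ elements of the input $R$. A pick that removes $k$ of the $u$ remaining elements costs at most*
$$\beta^2\,\frac{k}{u-d}\,\mathrm{OPT}(V).$$

*(b) The running time is $O(f|R|+\delta^{-1}\log n)$.*

The procedure does not know $V$, which will be a future universe.

*Proof.* Assume $|R|>r$, since otherwise there is nothing to do. Let $\mu(e)$ be the cost of the cheapest set containing $e$. At the start, use linear-time selection to find the $(r+1)$-st largest value $\lambda$ of $\mu(e)$ over $e\in R$, counting multiplicities.

Put $\ell(x)=\lfloor\log_\beta x\rfloor$. For each set $s$ meeting the current $R$, define its *price* and its *key* by
$$p(s)=\frac{c(s)}{|s\cap R|},\qquad \mathrm{key}(s)=\max\bigl\{\ell(c(s))-\ell(|s\cap R|),\ \ell(\lambda)-\ell(n)\bigr\}.$$
The procedure always picks a set of minimum key.

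(a) The key of $s$ differs from $\log_\beta\max\{p(s),\lambda/n\}$ by less than $1$. So if $p_{\min}$ is the current minimum price, the picked set satisfies
$$p(s)\le\beta^2\max\{p_{\min},\ \lambda/n\}.\tag{1}$$

An optimal cover of $V$ covers at least $u-d>0$ of the remaining elements. By averaging, $p_{\min}\le\mathrm{OPT}(V)/(u-d)$.

At least $r+1>d$ input elements have $\mu(e)\ge\lambda$. One of them lies in $V$, so
$$\lambda\le\mathrm{OPT}(V).\tag{2}$$
As $u\le n$, we also have $\lambda/n\le\mathrm{OPT}(V)/(u-d)$. Multiplying (1) by $k$ proves (a).

(b) Build the lists $s\cap R$ and their sizes in $O(f|R|)$ time. For this, use an array indexed by the sets, and clear the touched entries at the end.

At most $r$ elements have $\mu(e)>\lambda$. So while $|R|>r$, some set of cost at most $\lambda$ meets $R$, and the minimum key is at most $\ell(\lambda)$. Keys never decrease. We may therefore discard a set once its key exceeds $\ell(\lambda)$ or it no longer meets $R$.

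Keep the other sets in doubly linked buckets, one for each key from $\ell(\lambda)-\ell(n)$ to $\ell(\lambda)$. There are $O(\delta^{-1}\log n)$ buckets, and a single forward sweep through them finds all the picks. Removing an element updates at most $f$ sets, each in constant time. Each element is removed at most once, and each set is picked at most once. ∎

## 3. The algorithm

A *checkpoint* is a triple $(\sigma,F,R)$, where $\sigma$ is a step called its *timestamp*, $R\subseteq U_\sigma$, and $F$ is a list of sets covering $U_\sigma\setminus R$.

There are workers $0,1,\dots,L$, where $L=\lceil\log_2n\rceil$. Worker $j$ publishes checkpoints with $|R|\le r_j$, where
$$r_j=7+\left\lceil\frac{4(2^j-1)}{\delta}\right\rceil .$$
Initially every worker has published $(0,\emptyset,\emptyset)$.

> **Job of worker $j$**, started at every step $\sigma$ that is a positive multiple of $2^j$.
>
> 1. Take the latest checkpoint $(\tau,F,R)$ published by worker $j+1$, called the job's *source*. Worker $L$ takes its own latest checkpoint instead.
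> 2. Set $R\leftarrow\bigl(R\cup\{\text{elements inserted at steps }\tau+1,\dots,\sigma\}\bigr)\cap U_\sigma$.
> 3. Run $\mathrm{Greedy}(R,r_j)$, adding the picked sets to $F$.
> 4. Publish $(\sigma,F,R)$.
>
> Line 1 is executed at step $\sigma$. The rest is spread over steps $\sigma,\dots,\sigma+2^j-1$.
>
> **At step $t$**, record the update and let each worker do its share of work. Worker $0$ completes a whole job and publishes some $(t,F,R)$ with $|R|\le7$. Output $F$ together with an optimal cover of $R$.

A job never modifies its source. Line 2 makes a private copy of $R$. The list $F$ is singly linked and grows at the head, so it shares the source's list without copying it. Each worker has its own scratch arrays.

To implement line 2, keep a log of the updates, and store with each element its deletion step, initially $\infty$. An element inserted by step $\sigma$ lies in $U_\sigma$ exactly when its deletion step exceeds $\sigma$. Later updates do not change the outcome of this test, so they do not affect a running job.

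## 4. Proof of Theorem 1

### Feasibility

After line 2 we have $R\subseteq U_\sigma$. Any element of $U_\sigma\setminus R$ was already in $U_\tau$ and was outside the source's $R$, so $F$ covers it. Line 3 removes only elements that it covers. By induction, every published triple is a checkpoint, and the output covers $U_t$.

Since $r_L\ge n$, worker $L$ never picks a set, and its list is always empty.

### Update time

Worker $i$ starts a job every $2^i$ steps and finishes it before starting the next. So at any moment of step $\sigma$, its latest checkpoint has timestamp greater than $\sigma-2^{i+1}$. This also holds while that checkpoint is the initial one. Hence every job of worker $j$ satisfies
$$0\le\sigma-\tau<2^{j+2}.\tag{3}$$

The job therefore handles at most $r_{j+1}+2^{j+2}=O(2^j/\delta)$ elements and log entries. By Lemma 2(b), it takes at most $T_j=O\bigl((f2^j+\log n)/\delta\bigr)$ operations. Worker $j$ meets its deadline by performing $\lceil T_j/2^j\rceil$ operations per step. The total per step is
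$$\sum_{j=0}^{L}O\!\left(\frac f\delta+\frac{\log n}{\delta\,2^j}\right)=O\!\left(\frac{f\log n}{\varepsilon}\right).$$

The final optimal cover takes $O(f)$ time. Among the at most $7f$ sets meeting $R$, keep a cheapest one for each of the fewer than $2^7$ possible intersections with $R$. Then solve this constant-size instance exhaustively.

### Approximation ratio

Fix a step $t$ and write $\mathrm{OPT}=\mathrm{OPT}(U_t)$. Start from the checkpoint that worker $0$ publishes at step $t$. Follow sources back until reaching an initial checkpoint or a checkpoint of worker $L$. In either case its list is empty. Call the jobs along this path the *chain*, and let $t=\sigma_0\ge\sigma_1\ge\cdots$ be their timestamps. Summing (3) gives
$$t-\sigma_j\le4(2^j-1)\le\delta r_j.\tag{4}$$

The output consists of the picks $s_1,\dots,s_q$ of the chain, numbered in the order they were made, and a final cover of cost at most $\mathrm{OPT}$. If $q=0$, the output is optimal. So assume $q\ge1$.

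**One pick.** Suppose worker $j$ picked $s_i$, removing $k_i$ of the $u_i$ remaining elements. Put
$$d_i=t-\sigma_j,\qquad \phi_i=u_i+d_i.$$
Since $u_i>r_j$, we have $u_i\ge8$, and (4) gives $d_i\le\delta r_j\le\delta u_i$. In particular, $\phi_i\le\rho(u_i-d_i)$.

The input to this run of Greedy lies in $U_{\sigma_j}$, so at most $d_i\le r_j$ of its elements are missing from $U_t$. Lemma 2(a) with $V=U_t$ gives
$$c(s_i)\le\beta^2\frac{k_i}{u_i-d_i}\,\mathrm{OPT}\le(1+\varepsilon)\frac{k_i}{\phi_i}\,\mathrm{OPT}.\tag{5}$$

**The counter.** As the jobs of the chain are executed, follow the quantity
$$|R|+(t-\text{current timestamp}).$$
Just before pick $i$ it equals $\phi_i$, and that pick lowers it by $k_i$. Line 2 never raises it, because it adds at most $\sigma-\tau$ elements and advances the timestamp by $\sigma-\tau$. Therefore
$$\phi_{i+1}\le\phi_i-k_i\qquad(i<q).\tag{6}$$

**The sum.** For $i<q$, inequality (6) gives
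$$\frac{k_i}{\phi_i}\le1-\frac{\phi_{i+1}}{\phi_i}\le\ln\frac{\phi_i}{\phi_{i+1}}.$$
Also $k_q/\phi_q\le1$, $\phi_1\le(1+\delta)n$ and $\phi_q\ge8$. Summing (5) and adding the final cover, the output costs at most
$$(1+\varepsilon)\left(\ln\frac{(1+\delta)n}{8}+2\right)\mathrm{OPT}\le(1+\varepsilon)\ln n\cdot\mathrm{OPT}.$$
The last inequality holds because $e^2(1+\delta)\le\frac{17}{16}e^2<8$. This proves Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Small sets and dominating set

The same algorithm also has a guarantee in terms of the largest set size.

**Proposition 3.** *If every set contains at most $D$ elements of $U_t$, the output at step $t$ costs at most $(1+\varepsilon)(H_D+2)\,\mathrm{OPT}(U_t)$.*

*Proof.* Keep the notation of Section 4. For $x>0$, let $N(x)$ be the sum of $k_i$ over the picks with $c(s_i)/k_i>\beta^2x$. Then
$$\sum_i c(s_i)=\beta^2\int_0^\infty N(x)\,dx.$$

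Suppose $N(x)>0$. Let $i$ be the first such pick, and let $R_i$ be the set of elements remaining just before it. By (6) and $k_q\le\phi_q$,
$$N(x)\le k_i+\dots+k_q\le\phi_i\le\rho(u_i-d_i)\le\rho\,|R_i\cap U_t|.$$
In particular $N(x)\le\rho n$, so the range $x\le\mathrm{OPT}/n$ contributes at most $\rho\,\mathrm{OPT}$ to the integral.

If $x>\mathrm{OPT}/n$, then (1) and (2) show that $p_{\min}>x$ just before pick $i$. Thus $|s\cap R_i|\le c(s)/x$ for every set $s$. For an optimal cover $\mathcal O$ of $U_t$, it follows that
$$N(x)\le\rho\sum_{s\in\mathcal O}\min\{D,\lfloor c(s)/x\rfloor\}.$$
Since $\int_0^\infty\min\{D,\lfloor c/x\rfloor\}\,dx=cH_D$, this range contributes at most $\rho H_D\,\mathrm{OPT}$. Using $\beta^2\rho\le1+\varepsilon$ and adding the final cover completes the proof. ∎

Now consider weighted dominating set in an $n$-vertex graph under edge updates, with degrees at most $\Delta$. As in [16], take the vertices as elements and the closed neighborhoods as sets. Simulate an edge update by deleting and reinserting its two endpoints. Proposition 3 gives ratio $(1+\varepsilon)(H_{\Delta+1}+2)$ in $O(\Delta\log n/\varepsilon)$ worst-case time. This ratio is $(1+O(\varepsilon))\ln\Delta$ when $\varepsilon=\Omega(1/\log\Delta)$, the range analyzed in [16].

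### Reusing memory

Consider a job of worker $j$ with timestamp $\sigma$. If it lies on the chain of a job of worker $i\le j$, then by (3) the latter starts by step $\sigma+4(2^j-2^i)$. It therefore ends before step $\sigma+4\cdot2^j$. For $j=L$, the worker's own next job also ends before that step. No other job needs this job's data, so each worker can cycle through four memory *slots*.

Similarly, a job whose source has timestamp $\tau$ ends before step $\tau+5\cdot2^L$. It reads no log entry from step $\tau$ or earlier, and no element deleted by step $\tau$. So log entries, and records of deleted elements, can be discarded after $5\cdot2^L$ steps. The number of memory words in use is thus bounded independently of the number of updates.

### Repeated sets and membership queries

Two jobs of one chain may pick the same set, and Section 4 pays for both copies. We can also keep the list free of repeats and answer membership queries in constant time.

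Treat the final optimal cover as part of the job of worker $0$. Give every set one bit per slot, recording whether the job in that slot added the set to its list. Give every job a bit vector marking the slots on its chain, including its own. These vectors have $4(L+1)$ bits, so they fit in $O(1)$ words.

A set belongs to a job's list exactly when their two vectors share a bit. A job adds a picked set to its list only if it is not already there. The removals from $R$ are unchanged. Each job starts by clearing the bits set by the previous occupant of its slot, which takes $O(2^j/\delta)$ time. The update time remains $O(f\log n/\varepsilon)$.
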